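# Addition formula for elliptic biorthogonal functions of type $BC_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koelink's addition formula for the big $q$-Legendre polynomials is extended to $n$ variables, with arbitrary Macdonald parameter $t$, and lifted to the elliptic level. The formula expands a product of two of Rains's biorthogonal functions of rectangular shape. Each coefficient is an explicit product times two principally specialised biorthogonal functions. It follows from a product formula, valid for every partition, for the average over two elliptic Selberg densities. Formulas for Koornwinder polynomials and for big $q$-Legendre polynomials in $n$ variables arise when the nome tends to $0$.

## 1. Introduction

Quantum groups have produced several addition formulas for $q$-analogues of the Legendre polynomials. After Koornwinder [9] had treated the little $q$-Legendre polynomials, Koelink [5, theorem 4.3] expanded the product of a big $q$-Legendre polynomial and an Al-Salam–Carlitz polynomial in Al-Salam–Carlitz polynomials. His coefficients factor: each is an elementary multiple of a dual $q$-Krawtchouk polynomial times a little $q$-Jacobi polynomial. We prove that this factorisation persists in any number of variables, for arbitrary $t$, and for elliptic functions in place of polynomials.

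In one variable Koelink [6], [7] extended his formula to a two-parameter family of Askey–Wilson polynomials. Koelink and Rosengren [8] explained formulas of this kind as cases of the Biedenharn–Elliott identity for quantum $6j$-symbols, and that identity is the model for our theorem. In several variables a product of Koornwinder polynomials can be expanded by Yamaguchi's alcove walk rule [21], which does not give factored coefficients. Rectangular shapes are known to be special from Okada's work on classical characters [12]; for Macdonald polynomials see also [22]. The closest relative of our product formula is the integral of a Macdonald polynomial against two densities of type $A$, evaluated by Rains and Vazirani [18].

We work with Rains's biorthogonal functions [16], [17], which generalise both the Koornwinder polynomials [10] and the one-variable functions of Spiridonov and Zhedanov [19]. The main result, theorem 4.2, has six free parameters besides $p$, $q$, $t$ and the two degrees. Its two functions on the left correspond to Koelink's big $q$-Legendre and Al-Salam–Carlitz polynomials. Its two series on the right correspond to his dual $q$-Krawtchouk and little $q$-Jacobi polynomials.

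The proof uses no quantum group. For a discrete set of parameters we characterise a product of two rectangular functions by vanishing conditions. Uniqueness is a statement about the rank of a matrix, so it can be checked at $p=0$, $t=q$. There we use the commuting tridiagonal operator of time and band limiting, cf. Perline [14] and Grünbaum, Vinet and Zhedanov [4]. Duality and the Cauchy identity then give the general result.

Two restrictions remain. The two functions being multiplied have rectangular shape, and an example in §5 shows that Koelink's factorisation fails for general shapes. At the elliptic level we expand in those biorthogonal functions which are orthogonal. This is one condition on the parameters, and it disappears in the polynomial limit.

Section 2 collects the facts on biorthogonal functions that we need, and §3 treats the discrete case. The product and addition formulas are proved in §4. In §5 we let $p\to0$ and recover Koelink's theorem.

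## 2. Preliminaries on elliptic biorthogonal functions

Let $0<|p|<1$ and $\theta(x)=\prod_{j\ge0}(1-p^jx)(1-p^{j+1}/x)$, so that $\theta(px)=\theta(1/x)=-\theta(x)/x$. Several arguments, or an exponent $\pm$, indicate a product, and $a/bc$ means $a/(bc)$. A function is *elliptic* in a variable if it is meromorphic on $\mathbb C^*$ and invariant under multiplication of that variable by $p$. Parameters are generic subject to the stated relations. The sign $\propto$ denotes equality up to a non-zero constant, and a dagger means that $q$ and $t$ are interchanged.

In $n$ variables partitions have at most $n$ parts, and we put
$$\tau=t^{n-1},\qquad a\langle\lambda\rangle=(aq^{\lambda_i}t^{n-i})_{i=1}^n,\qquad [x;z]_k=\prod_{i=1}^n\prod_{j=0}^{k-1}\theta(zq^jx_i^{\pm}).$$
For $\lambda\subset N^n$ let $\bar\lambda=(N-\lambda_n,\dots,N-\lambda_1)$, and let $\tilde\lambda=\bar\lambda'$ be its conjugate. If $\tau ab=q^{-N}$, then $a\langle\lambda\rangle$ and $b\langle\bar\lambda\rangle$ agree up to permutation and inversion of the coordinates.

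With products over the boxes $(i,j)\in\lambda$, put
$$C^0_\lambda(x)=\prod\theta(q^{j-1}t^{1-i}x),\quad C^-_\lambda(x)=\prod\theta(q^{\lambda_i-j}t^{\lambda'_j-i}x),\quad C^+_\lambda(x)=\prod\theta(q^{\lambda_i+j-1}t^{2-\lambda'_j-i}x),$$
$$\Delta^0_\lambda(a|b_1,\dots,b_m)=\prod_i\frac{C^0_\lambda(b_i)}{C^0_\lambda(pqa/b_i)},\qquad \Delta_\lambda(a|\cdots)=\frac{C^0_{2\lambda^2}(pqa)\,\Delta^0_\lambda(a|\cdots)}{C^-_\lambda(pq,t)\,C^+_\lambda(a,pqa/t)},$$
where $2\lambda^2=(2\lambda_1,2\lambda_1,2\lambda_2,2\lambda_2,\dots)$. Note that $\Delta^0_\lambda(a|pb)/\Delta^0_\lambda(a|b)$ does not depend on $b$. The results quoted in this section are due to Rains [16], see also [17].

The interpolation functions $R^*_\nu(x;a,u)$ are elliptic in $x_1,\dots,x_n$ and invariant under permutations and inversions. They vanish at $a\langle\lambda\rangle$ unless $\nu\subset\lambda$, they do not vanish at $a\langle\nu\rangle$, and
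$$R^*_\nu(z\langle0\rangle;a,u)=\Delta^0_\nu(\tau a/u|\tau az,a/z),\qquad R^*_{N^n}(x;a,zq^N)=\frac{[x;a]_N}{[x;z]_N}.\tag{2.1}$$
The span $\mathcal A_\mu(u)$ of the $R^*_\nu$ with $\nu\subset\mu$ is independent of $a$. By the branching rule, fixing some of the variables maps $\mathcal A_\mu(u)$ into the space $\mathcal A_\mu(u)$ in the remaining variables. The binomial coefficients
$$\binom\lambda\nu_{[a,b]}=\Delta_\nu(a/b|t^n,1/b)\,R^*_\nu\bigl((\sqrt a/\tau)\langle\lambda\rangle;\sqrt a/\tau,b/\sqrt a\bigr)$$
are independent of $n$ and satisfy
$$\binom{\lambda'}{\nu'}^\dagger_{[a,b]}=\binom\lambda\nu_{[1/qta,1/b]}.\tag{2.2}$$

Given $a,b,c,d,u$, define the *sixth parameter* $v$ by
$$\tau^2abcduv=pq.\tag{2.3}$$
The biorthogonal functions are
$$R_\lambda(x;a{:}b,c,d;u)=\sum_{\nu\subset\lambda}\binom\lambda\nu_{[1/uv,\,1/\tau av]}\frac{R^*_\nu(x;a,u)}{\Delta^0_\nu(\tau a/u|\tau ab,\tau ac,\tau ad,\tau av)}.\tag{2.4}$$
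They are biorthogonal to the functions with $u$ and $v$ interchanged, hence orthogonal if $v=u$. They are elliptic in $a,b,c,d,u$ and equal to $1$ at $a\langle0\rangle$. Up to normalisation they are symmetric in $a,b,c,d$, and
$$R_\lambda(b\langle0\rangle;a{:}b,c,d;u)=\Delta^0_\lambda(1/uv|\tau bc,\tau bd,pq\tau a/u,1/\tau bv).\tag{2.5}$$

Define dual parameters by $\hat a^2=abcd/pq$, $\hat a\hat b=ab$, $\hat a\hat c=ac$, $\hat a\hat d=ad$, $\hat u/\hat a=u/a$, and write $\hat R_\nu(x)=R_\nu(x;\hat a{:}\hat b,\hat c,\hat d;\hat u)$. The duality relation is
$$\hat R_\nu(\hat a\langle\mu\rangle)=R_\mu(a\langle\nu\rangle;a{:}b,c,d;u).\tag{2.6}$$
If we first renormalise at $\hat b\langle0\rangle$ by (2.5) and then use duality, we get, with $u'=ucd/pq$,
$$\hat R_\nu(\hat b\langle\mu\rangle)=\frac{\Delta^0_\nu(\tau^2a^2|\tau au')}{\Delta^0_\nu(\tau^2a^2|\tau ac,\tau ad,\tau au)}\,R_\mu(a\langle\nu\rangle;a{:}b,pq/c,pq/d;u').\tag{2.7}$$

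Our coefficients will be expressed by the series
$$\Phi_\lambda\Bigl({A_1,A_2\atop B_1,B_2,B_3};W\Bigr)=\sum_{\nu\subset\lambda}\binom\lambda\nu_{[S,S/W]}\frac{\Delta^0_\nu(W|A_1,A_2)}{\Delta^0_\nu(W|B_1,B_2,B_3,W/S)},\qquad S=\frac{B_1B_2B_3}{pqA_1A_2}.$$
For a partition with one part this is a terminating ${}_{12}V_{11}$-series. From (2.1), (2.4) and (2.6),
$$R_\mu(z\langle0\rangle;a{:}b,c,d;u)=\Phi_\mu\Bigl({\tau az,\ a/z\atop\tau ab,\tau ac,\tau ad};\frac{\tau a}u\Bigr),\tag{2.8}$$
$$R_{k^n}(a\langle\mu\rangle;a{:}b,c,d;u)=\Phi_\mu\Bigl({q^{-k},\ \tau abcdq^{k-1}/p\atop\tau ab,\tau ac,\tau ad};\frac{\tau a}u\Bigr).\tag{2.9}$$
By (2.8), $\Phi_\lambda$ is elliptic in the $B_i$ and in $W$. It is also elliptic in the $A_i$, since its terms do not change when $A_i$ and $B_1$ are both multiplied by $p$. Now (2.2) and the identity $\Delta^{0\dagger}_{\nu'}(a|b)=\Delta^0_\nu(1/qta|p/b)$ give
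$$\Phi^\dagger_{\lambda'}\Bigl({A_1,A_2\atop B_1,B_2,B_3};W\Bigr)=\Phi_\lambda\Bigl({1/A_1,1/A_2\atop1/B_1,1/B_2,1/B_3};\frac1{qtW}\Bigr).\tag{2.10}$$

Let $I_{a,b,c,d;u}(h)$ be the coefficient of $R_0=1$ in the expansion of $h$ in the functions (2.4). This is the average of $h$ for the elliptic Selberg density with parameters $a,b,c,d,u,v$. It is symmetric in $a,b,c,d$, and
$$I_{a,b,c,d;u}\bigl(R^*_\nu(\cdot\,;a,u)\bigr)=\Delta^0_\nu(\tau a/u|\tau ab,\tau ac,\tau ad,\tau av).\tag{2.11}$$
Applying this termwise to (2.4) gives
$$I_{a,b,e,f;u}\bigl(R_\mu(\cdot\,;a{:}b,c,d;u)\bigr)=\Phi_\mu\Bigl({\tau ae,\ \tau af\atop\tau ac,\tau ad,\tau^2abef};\frac{\tau a}u\Bigr).\tag{2.12}$$
If $\tau ab=q^{-N}$, then $I_{a,b,c,d;u}(h)=\sum w_\nu h(a\langle\nu\rangle)/\sum w_\nu$, with sums over $\nu\subset N^n$ and weights
$$w_\nu(a,b,c,d;u)=\Delta_\nu(\tau^2a^2|t^n,\tau ab,\tau ac,\tau ad,\tau au,\tau av).\tag{2.13}$$
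If $cd=pq$, the parameters $c,d$ cancel and we write $w_\nu(a,b;u)$. The same weight results for $cd=q$, since (2.13) is elliptic in $d$.

Put $\phi_z(y)=\theta(zy)/\theta(pqy/z)$ and $y=a\langle\nu\rangle$. Adding a box to row $i$ of $\nu$ multiplies $\Delta^0_\nu(\tau^2a^2|\tau az)$ by $\phi_z(y_i)$, and it multiplies $w_\nu$ by
$$\frac{\theta(pqy_i^2,pq^2y_i^2)}{\theta(y_i^2,qy_i^2)}\,\Bigl(\phi_a\phi_b\phi_c\phi_d\phi_u\phi_v\prod_{j\ne i}\frac{\phi_{ty_j}\phi_{t/y_j}}{\phi_{y_j}\phi_{1/y_j}}\Bigr)(y_i).\tag{2.14}$$

Finally we need the Cauchy identity. For $y=(y_1,\dots,y_N)$,
$$\mathcal K_z(x,y):=\prod_{i=1}^n\prod_{j=1}^N\frac{\theta(y_jx_i^\pm)}{\theta(y_j(zt^{i-1})^\pm)}=\sum_{\lambda\subset N^n}T_\lambda(x)\,R^\dagger_{\tilde\lambda}(y;a{:}b,c,d;zt^n),\tag{2.15}$$
where $T_\lambda(x)=E_\lambda\,[x;z]_N\,R_\lambda(x;a{:}b,c,d;zq^N)$. The constants $E_\lambda$ are computed in (3.1). For the rectangle we write
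$$\Theta_N(x;a,b,c,d;z):=T_{N^n}(x)=I^\dagger_{a,b,c,d;zt^n}\bigl(\mathcal K_z(x,\cdot)\bigr).\tag{2.16}$$
Thus $\Theta_N$ is $R_{N^n}(x;a{:}b,c,d;zq^N)$ with its denominator cleared, normalised to be $1$ at $z\langle0\rangle$.

## 3. Results on sums over two rectangles

**Lemma 3.1.** *Let $\tau ab=q^{-N}$ and $N^n\not\subset\mu$. Then $\sum_{\nu\subset N^n}w_\nu(a,b;u)\,h(a\langle\nu\rangle)=0$ for all $h\in\mathcal A_\mu(u)$.*

*Proof.* Take $h=R^*_\beta(\cdot\,;a,u)$ with $\beta\ne N^n$. If $\beta\not\subset N^n$, every term vanishes. Otherwise use the weights (2.13) with generic $c,d$, and divide by the sum for $R^*_{N^n}$, which has a single non-zero term. By (2.11) the quotient contains the factor $\theta(pq^N/\tau uv)$, coming from the box $(n,N)$. At $cd=pq$ this factor is $\theta(p)=0$, and the other factors are finite. $\square$

The lemma determines $E_\lambda$. At $y=a\langle0\rangle^\dagger$, formula (2.15) says that $\sum E_\lambda R_\lambda=R^*_{N^n}/C^0_{N^n}(\tau az,a/z)$. By duality and the lemma, $\sum w_\lambda(\hat a,q^{-N}/\tau\hat a;\hat u)R_\lambda$ vanishes at $a\langle\mu\rangle$ for all $\mu\subsetneq N^n$, so it too is a multiple of $R^*_{N^n}$. Taking $E_0$ from (2.11), we find, with $u=zq^N$,
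$$E_\lambda=\frac{\Delta^0_{N^n}(\tau a/u|\tau ab,\tau ac,\tau ad,\tau av)}{C^0_{N^n}(\tau az,a/z)}\;\Delta_\lambda(1/uv|t^n,q^{-N},a/z,1/\tau av).\tag{3.1}$$

For the rest of this section $n=r+s$, $N=k+l$ and
$$e=aq^kt^s,\qquad f=q^{-N}/\tau a.\tag{3.2}$$
Let $\Omega$ be the set of partitions
$$\nu=(k+\alpha_1,\dots,k+\alpha_r,\beta_1,\dots,\beta_s),\qquad\alpha\subset l^r,\quad\beta\subset k^s.$$
Symbols involving $\alpha$ refer to $r$ variables, and those involving $\beta$ to $s$ variables. We have $a\langle\nu\rangle=(e\langle\alpha\rangle,a\langle\beta\rangle)$, $t^{r-1}ef=q^{-l}$ and $t^{s-1}a(t/e)=q^{-k}$. We consider the following conditions on a function $h$, for all $\mu\subset N^n$:
$$h(\hat a\langle\mu\rangle)=0\ \text{ unless }k^s\subset\mu,\qquad h(\hat b\langle\mu\rangle)=0\ \text{ unless }l^r\subset\mu.\tag{3.3}$$

**Lemma 3.2.** *The function $h=\sum_{\nu\in\Omega}w_\alpha(e,f,c,d;u)\,w_\beta(a,t/e;u)\,\hat R_\nu$ satisfies (3.3).*

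*Proof.* For the first condition use (2.6), and sum over $\beta$ by lemma 3.1. For the second use (2.7). Adding a box multiplies the prefactor in (2.7) by $\phi_{u'}/\phi_c\phi_d\phi_u$. By (2.14), for fixed $\beta$ this prefactor turns $w_\alpha(e,f,c,d;u)$ into a constant times $w_\alpha(e,f;u')$, since both weights have the same sixth parameter. Now sum over $\alpha$ by lemma 3.1. $\square$

From now on in this section we assume
$$t^{2n-1}abcdu^2=pq^2.\tag{3.4}$$
The dual parameters then satisfy the same relation.

**Lemma 3.3.** *Let $r\ge\max(s,1)$, $l\ge k\ge1$ and $ab=q^{1-N}t^{-n}$. Suppose that $h=\sum_{\nu\in\Omega}c_\nu\hat R_\nu$ satisfies (3.3), and that $c_\nu=0$ whenever $\nu_r=N$. Then $h=0$.*

*Proof.* We must show that a linear system for the $c_\nu$ has full rank, and it is enough to do so in one limit. Fix $\hat a,\hat b,\hat c,\hat d$ and let $p\to0$. By (3.4), $\hat u$ has order $p^{1/2}$, so $\hat R_\nu$ tends to a non-zero multiple of the Koornwinder polynomial $K_\nu$, cf. (5.1).

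Next take $t=q\in(0,1)$ and $(\hat b,\hat c,\hat d)=(q,1,0)$. Then $K_\nu$ is $\det(p_{\nu_i+n-i}(x_j))$ divided by a Vandermonde determinant. Here $p_0,\dots,p_{N+n-1}$ are dual $q$-Hahn polynomials in $x+x^{-1}$, orthogonal for a positive weight on the nodes $q^i+q^{-i}$, $1\le i\le N+n$. Let $V$ be the Euclidean space of functions on these nodes. Let $X$ be multiplication by the variable, and let $\mathcal D$ be the difference operator with $\mathcal Dp_j=q^{-j}p_j$. Both are symmetric, and each is irreducible tridiagonal in the eigenbasis of the other.

Let $P$ be the orthogonal projection on the first $l+s$ nodes, and $Q$ the one on the polynomials of degree $<k+s$. Operators act on $\bigwedge^nV$ as derivations. Put
$$\omega=\sum_\nu c_\nu\,p_{\nu_1+n-1}\wedge\dots\wedge p_{\nu_n}.$$
The condition $\nu\in\Omega$ says that $Q\omega=s\omega$. As $\hat a\langle\mu\rangle$ and $\hat b\langle\bar\mu\rangle$ now agree, (3.3) says that $P\omega=s\omega$.

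A non-zero element of $QV$ cannot vanish on the first $l+s$ nodes, nor on the remaining $k+r$. So the eigenvalues $\vartheta_i$ of $QP$ on $QV$ lie in $(0,1)$. They are simple. Otherwise some eigenvalue $\vartheta$ has an eigenvector $\mathbf u$ of degree $<k+s-1$, and then $\langle(P-\vartheta)\mathbf u,(X-\xi)\mathbf u\rangle=0$ for all $\xi$. Take for $\xi$ the midpoint of nodes $l+s$ and $l+s+1$. Then $(P-\vartheta)(X-\xi)$ is negative definite, a contradiction.

Let $\mathbf u_1,\dots,\mathbf u_{k+s}$ be the eigenvectors and put $\mathbf v_i=(1-Q)P\mathbf u_i$. The planes $V_i=\operatorname{span}(\mathbf u_i,\mathbf v_i)$ are mutually orthogonal and invariant under $P$ and $Q$, which both have rank one on each of them. On the orthogonal complement of their sum $Q=0$. Hence $[P,Q]=\sum Z_i$, with $Z_i$ invertible on $V_i$ and zero on $V_i^\perp$.

A computation with $2\times2$ matrices gives $[P,[Q,Z_i]]=(2\vartheta_i-1)Z_i$. All iterated commutators of $P$ and $Q$ annihilate $\omega$, and the $\vartheta_i$ are distinct, so $Z_i\omega=0$ for each $i$. Thus $\omega$ has no component of degree one in any $V_i$. Together with $P\omega=Q\omega=s\omega$ this gives
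$$\omega=\sum_{|M|=s}\gamma_M\bigwedge_{i\in M}(\mathbf u_i\wedge\mathbf v_i)\wedge\mathbf z_1\wedge\dots\wedge\mathbf z_{r-s},$$
where $M\subset\{1,\dots,k+s\}$ and the $\mathbf z_j$ form a basis of the $(r-s)$-dimensional space $\ker P\cap\ker Q$.

Let $\eta$ be the midpoint of $q^{1-k-s}$ and $q^{-k-s}$, and put, as in [14], [4],
$$J=(X-\xi)(\mathcal D-\eta)+(\mathcal D-\eta)(X-\xi).$$
This operator is tridiagonal in both bases. Its off-diagonal entries vanish exactly at the cut defining $P$, respectively $Q$. So $J$ commutes with $P$ and $Q$, and it is irreducible tridiagonal on $\ker Q$ in the basis $p_j$. The $\mathbf u_i$ and $\mathbf v_i$ are therefore eigenvectors of $J$, and we choose the $\mathbf z_j$ to be eigenvectors as well.

The last $r$ coordinates of an eigenvector in $\ker Q$, read backwards, are a non-zero constant times fixed polynomials of degrees $0,\dots,r-1$ in the eigenvalue. So the minor $\delta_M$ formed by these coordinates of the vectors $\mathbf v_i$ $(i\in M)$ and $\mathbf z_j$ is a non-zero multiple of a Vandermonde determinant in distinct eigenvalues. The hypothesis for $\nu_r=N$ reads $\sum_M\pm\gamma_M\delta_M\bigwedge_{i\in M}\mathbf u_i=0$. Hence all $\gamma_M$ vanish. $\square$

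Put $z=\hat uq^{-N}$ and $\epsilon=\hat bq^lt^s$, and define
$$H=\sum_{\nu\in\Omega}\sigma_\nu\hat R_\nu,\qquad\sigma_\nu=w_\alpha(e,f,c,d;u)\,w_\beta(a,t/e,b,t/f;u),$$
$$F(x)=\Theta_k(x;\hat a,\hat c,\hat d,\epsilon;z),\qquad G(x)=\sum_{\gamma\subset s^l}w^\dagger_\gamma(\hat b,q/\epsilon;zt^n)\,\mathcal K_z(x,\hat b\langle\gamma\rangle^\dagger).$$

**Proposition 3.4.** *Let $l\ge k\ge1$, and let $ab=q^{1-N}t^{-m-s}$ for an integer $m\ge\max(r,s,1)$. Then $[x;z]_NH\propto FG$.*

*Proof.* Since $q^{k-1}\epsilon\hat a=t^{-m}$, the average (2.16) is a finite sum,
$$F(x)\propto\sum_{\delta\subset m^k}w^\dagger_\delta(\epsilon,\hat a,\hat c,\hat d;zt^n)\,\mathcal K_z(x,\epsilon\langle\delta\rangle^\dagger).\tag{3.5}$$

*Step 1: lowering $r$.* Replace $(r,u,z,f)$ by $(r-1,tu,tz,tf)$, and keep $s,k,l,m,a,b,c,d$. This preserves the hypotheses, as well as $e$, $\epsilon$ and $zt^n$. Setting one of the variables $x_i$ equal to $z$ turns $\mathcal K_z$ into $\mathcal K_{tz}$. So it turns $F$ and $G$ into the functions $F$ and $G$ for $r-1$. We claim that it does the same to $[x;z]_NH$, up to a non-zero constant.

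Use (2.15) with the dual parameters. The substitution sends $T_\nu$ to $T_{(\nu_2,\dots,\nu_n)}$ if $\nu_1=N$, and to $0$ otherwise. We have $[x;z]_NH=\sum(\sigma_\nu/E_\nu)T_\nu$, and $E_\nu\propto w_\nu(a,f;u)$ by (3.1). So let $\nu_1=N$, and use (2.14) to find the effect on $\sigma_\nu/E_\nu$ of adding a box in row $i\ge2$.

The factors $\phi_u$ cancel, and the sixth parameters of the three weights do not change when $r$ is lowered. The coordinate $y_1=1/f$ contributes $\pi=\phi_{t/f}\phi_{tf}/\phi_{1/f}\phi_f$ to $E_\nu$, and also to $\sigma_\nu$ if $i\le r$. For $i\le r$ both $\pi$ and $\phi_f$ cancel. For $i>r$ the factors involving $f$ are $\phi_{t/f}/\phi_f\pi=\phi_{1/f}/\phi_{tf}$, which is $\phi_{t/f}/\phi_f$ with $f$ replaced by $tf$. In both cases we obtain the ratio for $r-1$, and the claim follows.

*Step 2: the case $r=0$.* By (2.15) and lemma 3.1, $G\propto[x;z]_l$. By (3.4) the sixth parameter of the weight in (3.5) is $zq^l$. The denominator of $\mathcal K_z(x,y)$ is a constant times $\prod_{i,j}y_j\theta(zt^{i-1}y_j^\pm)$. Dividing the weight by these theta functions replaces $\phi^\dagger_{zt^n}$ by $\phi^\dagger_z$ in (2.14). Up to a constant, the sum (3.5) is therefore symmetric in $z$ and $zq^l$, so that $F\propto\Theta_k(x;\hat a,\hat c,\hat d,\epsilon;zq^l)$. Hence
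$$FG/[x;z]_N\propto R_{k^n}(x;\hat a{:}\hat c,\hat d,\epsilon;\hat u).$$
By (2.9) the value of the right hand side at $\hat a\langle\mu\rangle$ is
$$\Phi_\mu\Bigl({at^s/e,\ at^s/f\atop\tau ac,\tau ad,abt^{2s}/ef};\frac{\tau a}u\Bigr).$$
By (2.6) and (2.12) this is also $H(\hat a\langle\mu\rangle)/H(\hat a\langle0\rangle)$. These values determine an element of $\mathcal A_{N^n}(\hat u)$, so the proposition holds for $r=0$.

*Step 3: the case $r=m$.* Now $b\cdot t/f=q$, so $H$ satisfies (3.3) by lemma 3.2.

The product $FG$ also satisfies (3.3). Suppose $\mu_r<l$ and $\gamma\subset s^l$. The map $i\mapsto n-\gamma_{l-\mu_i}$ of $\{r,\dots,n\}$ into itself is non-decreasing, so it has a fixed point $i$. Then coordinate $i$ of $\hat b\langle\mu\rangle$ equals coordinate $l-\mu_i$ of $\hat b\langle\gamma\rangle^\dagger$, and $\mathcal K_z$ vanishes. Thus $G(\hat b\langle\mu\rangle)=0$. The points in (3.5) agree with the points $\hat a\langle\bar\delta\rangle^\dagger$, $\bar\delta\subset r^k$, so the same argument gives $F(\hat a\langle\mu\rangle)=0$ unless $k^s\subset\mu$.

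Next we show that $FG$ is a combination of the $T_\nu$ with $\nu\in\Omega$. By (2.15), the coefficient of $T_\nu$ is a multiple of
$$\sum_{\delta,\gamma}w^\dagger_\delta(\epsilon,\hat a,\hat c,\hat d;zt^n)\,w^\dagger_\gamma(\hat b,q/\epsilon;zt^n)\,R^\dagger_{\tilde\nu}\bigl(\epsilon\langle\delta\rangle^\dagger,\hat b\langle\gamma\rangle^\dagger;\hat b{:}\hat a,\hat c,\hat d;zt^n\bigr).$$
Apply lemma 3.2 with $(q,t;r,s,k,l;a,b,c,d,u)$ replaced by $(t,q;k,l,s,r;\hat b,\hat a,\hat c,\hat d,zt^n)$. By duality our sum is the first value in (3.3) for $\mu=\tilde\nu$. Since $q^{N-1}\hat a\hat b=t^{-n}$, it is also the second value for the complementary partition $\mu=\nu'$. So it vanishes unless $s^l\subset\tilde\nu$ and $r^k\subset\nu'$, that is, unless $\nu\in\Omega$.

By steps 1 and 2 there is a constant $C\ne0$ such that $[x;z]_NH-CFG$ becomes zero after $m$ substitutions. This means that it contains no $T_\nu$ with $\nu_r=N$. By lemma 3.3 it is zero. The cases $r<m$ now follow from step 1. $\square$

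## 4. Addition formula for elliptic biorthogonal functions

Duality turns proposition 3.4 into the evaluation of a double Selberg average. The Cauchy identity then turns this evaluation into the addition formula.

**Proposition 4.1** (Product formula). *Let $n=r+s$ and $t^{2n-1}abcdu^2=pq^2$, and let $e,f$ be arbitrary. Let $I_{c,d,e,f;u}$ act on $r$ of the variables and $I_{a,b,t/e,t/f;u}$ on the other $s$. Then for every partition $\mu$ with at most $n$ parts*
$$\begin{aligned}&\bigl(I_{c,d,e,f;u}\otimes I_{a,b,t/e,t/f;u}\bigr)R_\mu(\cdot\,;a{:}b,c,d;u)=\frac{\Delta^0_\mu(q/tu^2\,|\,qef/t^{s+1}au,\ q/t^reu)}{\Delta^0_\mu(q/tu^2\,|\,qf/tu,\ q/t^nau)}\\&\qquad\times\Phi_\mu\Bigl({at^s/e,\ at^s/f\atop\tau ac,\ \tau ad,\ abt^{2s}/ef};\frac{at^s}{efu}\Bigr)\,\Phi_\mu\Bigl({t^r,\ eft^{r-1}\atop t^n,\ \tau ab,\ cdeft^{2r-2}};\frac{et^{r-1}}u\Bigr).\end{aligned}\tag{4.1}$$

*Proof.* Regard $d$ as determined by the other parameters. Both sides are then elliptic in $b$, $e$ and $f$. For the left hand side this follows from (2.11), after expanding $R_\mu$ in products $R^*_\alpha(\cdot\,;c,u)R^*_\beta(\cdot\,;a,u)$. An elliptic function with infinitely many zeros modulo $p$ vanishes. So it suffices to treat the values (3.2) of $e,f$ together with $ab=q^{1-k-l}t^{-m-s}$, where $l\ge k\ge1$ and $m>n$. Indeed, varying $m$ frees $b$, then varying $l$ frees $f$, and finally varying $k$ frees $e$.

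At these values no denominator vanishes, because $m>n$, and both averages are finite sums. By (2.6) the left hand side equals $H(\hat a\langle\mu\rangle)/H(\hat a\langle0\rangle)$. By proposition 3.4 this is the product of the corresponding quotients for the three functions
$$\frac{[x;z]_k[x;z]_l}{[x;z]_{k+l}},\qquad\frac F{[x;z]_k},\qquad\frac G{[x;z]_l}.$$

The quotient for $[x;z]_j$ is $\Delta^0_\mu(\tau^2\hat a^2|\tau\hat azq^j)/\Delta^0_\mu(\tau^2\hat a^2|\tau\hat az)$. We have $\tau^2\hat a^2=q/tu^2$, $\tau\hat az=qf/tu$, $q^k=e/at^s$ and $q^l=t^{1-r}/ef$. So the first function gives the prefactor in (4.1).

The second function is a multiple of $R_{k^n}(x;\hat a{:}\hat c,\hat d,\epsilon;zq^k)$, and (2.9) gives the first series.

For the third, replace the weight in $G$ by $w^\dagger_\gamma(\hat b,q/\epsilon,\hat a,g;zt^n)$. By (2.16) the function becomes a multiple of $R_{l^n}(x;\hat a{:}g,\hat b,q/\epsilon;zq^l)$. Apply (2.9) and let $g\to t/\hat a$, which restores the weight. We obtain the second series with $t^r$ and $cdeft^{2r-2}$ both divided by $p$, and this does not change its value. $\square$

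**Theorem 4.2** (Addition formula). *Let $n\ge1$, $r,s\ge0$, $N=r+s$ and $\tau=t^{n-1}$. Let $a,b,c,d,e,f$ be arbitrary, let $u$ satisfy $\tau^2abcdu^2=pq$, and put $z=uq^{-N}$. Then, as an identity of meromorphic functions,*
$$\begin{aligned}&\Theta_r(x;c,d,e,f;z)\,\Theta_s(x;a,b,q/e,q/f;z)\\&\quad=[x;z]_N\sum_{\lambda\subset N^n}E_\lambda\,\frac{\Delta^0_{\bar\lambda}(\tau^2z^2\,|\,\tau zaq^{s+1}/ef,\ \tau zeq^r)}{\Delta^0_{\bar\lambda}(\tau^2z^2\,|\,\tau zq/f,\ \tau zaq^N)}\\&\qquad\times\Phi_{\bar\lambda}\Bigl({eq^{-s}/a,\ fq^{-s}/a\atop q^{1-N}/ac,\ q^{1-N}/ad,\ efq^{-2s}/ab};\frac{\tau zef}{aq^{s+1}}\Bigr)\\&\qquad\times\Phi_{\bar\lambda}\Bigl({q^{-r},\ q^{1-r}/ef\atop q^{-N},\ q^{1-N}/ab,\ q^{2-2r}/cdef};\frac{\tau z}{eq^r}\Bigr)\,R_\lambda(x;a{:}b,c,d;u),\end{aligned}\tag{4.2}$$
*where $E_\lambda$ is the product (3.1) with $v=u$.*

*Proof.* Split the variables $y$ in (2.15) into groups $y'$ and $y''$ of sizes $r$ and $s$. Then $\mathcal K_z(x,y)=\mathcal K_z(x,y')\mathcal K_z(x,y'')$. Apply $I^\dagger_{c,d,e,f;zt^n}\otimes I^\dagger_{a,b,q/e,q/f;zt^n}$. By (2.16) the left hand side becomes that of (4.2).

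The condition on $u$ reads $q^{2N-1}abcd(zt^n)^2=pt^2$. So proposition 4.1, with $(q,t,n,u)$ replaced by $(t,q,N,zt^n)$, evaluates the average of each $R^\dagger_{\tilde\lambda}$. Pass from $\tilde\lambda$ to $\bar\lambda$ by (2.10) and the identity for $\Delta^{0\dagger}$ preceding it. The resulting factors $p$ cancel in the quotient of the $\Delta^0$-symbols. $\square$

*Remark.* 1. The Legendre case is $e=a$, $f=b$. Then $\Theta_s$ has parameters $a,b,q/a,q/b$, while $\Theta_r$ shares its parameters $a,b,c,d$ with the $R_\lambda$. One sets $e=a$ first, so that the first series runs over $\nu_1\le s$ and its denominator $C^0_\nu(q^{-2s})$ does not vanish.

2. The condition on $u$ says that the $R_\lambda$ in (4.2) are orthogonal. It comes from step 2 in the proof of proposition 3.4. We do not know a factored expansion for $v\ne u$.

## 5. The limit case $p\to0$

Let $K_\lambda(x;a,b,c,d)$ be the monic Koornwinder polynomial [10]. If $a,b,c,d$ and $u/p^{1/2}$ are fixed, then, cf. [2],
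$$\lim_{p\to0}R_\lambda(x;a{:}b,c,d;u)=K_\lambda(x)/K_\lambda(a\langle0\rangle).\tag{5.1}$$
From now on the symbols $C^0$ and $C^+$ are taken at $p=0$. We write $(x)_\nu=C^0_\nu(x)$ and $\chi_\nu=\prod_{(i,j)\in\nu}q^{j-1}t^{1-i}$.

Let $W$ have order $p^{\pm1/2}$. By (2.8), (5.1) and Okounkov's binomial formula [13], [15], the series $\Phi_\kappa$ tends to
$$\varphi_\kappa\Bigl({A_1,A_2\atop B_1,B_2,B_3}\Bigr)=\sum_{\nu\subset\kappa}\frac{(-1)^{|\nu|}C^+_\nu(\varsigma^2)}{\chi_\nu}\begin{bmatrix}\kappa\\\nu\end{bmatrix}_{q,t,\varsigma}\frac{(A_1,A_2)_\nu}{(B_1,B_2,B_3)_\nu},\qquad\varsigma^2=\frac{B_1B_2B_3}{qA_1A_2},$$
with the binomial coefficients of [15]. For one part this is a balanced ${}_4\varphi_3$-series.

In (4.2) the parameter $z$ has order $p^{1/2}$, and the quotient of $\Delta^0$-symbols tends to $1$. After division by $(z^nt^{n(n-1)/2})^N$, formula (2.15) tends to Mimachi's identity [11],
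$$\prod_{i,j}(x_i+x_i^{-1}-y_j-y_j^{-1})=\sum_{\kappa\subset N^n}(-1)^{|\kappa|}K_{\bar\kappa}(x)\,K^\dagger_{\kappa'}(y).$$
So the rescaled $T_{\bar\kappa}$ tends to $D_\kappa K_{\bar\kappa}$, where $D_\kappa=(-1)^{|\kappa|}K^\dagger_{\kappa'}(a\langle0\rangle^\dagger)$. The evaluation formula for Koornwinder polynomials, cf. [15], gives
$$D_\kappa=\prod_{(i,j)\in\kappa}\frac{-q^{j-N}(1-q^{N+1-j}t^{i-1})\prod_{g\in\{b,c,d\}}(1-agq^{N-j}t^{i-1})}{a\,(1-q^{\kappa_i-j+1}t^{\kappa'_j-i})(1-abcd\,q^{2N-\kappa_i-j}t^{\kappa'_j+i-2})}.$$

**Corollary 5.1.** *For arbitrary $a,b,c,d,e,f,q,t$ and $N=r+s$,*
$$\begin{aligned}&K_{r^n}(x;c,d,e,f)\,K_{s^n}(x;a,b,q/e,q/f)=\sum_{\kappa\subset N^n}D_\kappa\,\varphi_\kappa\Bigl({eq^{-s}/a,\ fq^{-s}/a\atop q^{1-N}/ac,\ q^{1-N}/ad,\ efq^{-2s}/ab}\Bigr)\\&\qquad\qquad\times\varphi_\kappa\Bigl({q^{-r},\ q^{1-r}/ef\atop q^{-N},\ q^{1-N}/ab,\ q^{2-2r}/cdef}\Bigr)K_{\bar\kappa}(x;a,b,c,d).\end{aligned}\tag{5.2}$$

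The monic big $q$-Jacobi polynomials in $n$ variables, with parameters labelled as in [5], are given by, cf. [20],
$$\hat P_\lambda(x;a,b,c,d)=\lim_{\varepsilon\to0}\varepsilon^{|\lambda|}K_\lambda(x/\varepsilon;\,c/\varepsilon,\,-d/\varepsilon,\,\varepsilon qa/c,\,-\varepsilon qb/d).$$
The choice $a=b=1$ gives the big $q$-Legendre polynomials, and $a=b=0$ gives the Al-Salam–Carlitz polynomials of Baker and Forrester [1].

In (5.2) take $(e,f,r,s)=(a,b,k,l)$, pass to this limit, and then let the new parameters $a,b$ tend to $0$. In the last step $\varsigma\to\infty$, and the binomial coefficients tend to those of type $A$, cf. [15]. We denote these by $\binom\kappa\nu_{q,t}$; for one part they are the Gaussian binomial coefficients. The limit can be taken termwise, using
$$(-1)^{|\nu|}C^+_\nu(\varsigma^2)\sim(q\varsigma^2)^{|\nu|}\chi_\nu^3\quad(\varsigma\to\infty),\qquad(B)_\nu\sim(-B)^{|\nu|}\chi_\nu\quad(B\to\infty).$$

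**Corollary 5.2** (Addition formula for big $q$-Legendre polynomials in $n$ variables). *With $N=k+l$,*
$$\hat P_{l^n}(x;1,1,c,d)\,\hat P_{k^n}(x;0,0,c,d)=\sum_{\kappa\subset N^n}\mathcal R_\kappa\,\mathcal S_\kappa\,\hat P_{\bar\kappa}(x;0,0,c,d)\prod_{(i,j)\in\kappa}\frac{-dt^{i-1}(1-q^{N+1-j}t^{i-1})}{1-q^{\kappa_i-j+1}t^{\kappa'_j-i}},\tag{5.3}$$
*where*
$$\mathcal R_\kappa=\sum_{\nu\subset\kappa,\ \nu_1\le l}\binom\kappa\nu_{q,t}\frac{(q^{-l},-q^{-l}d/c)_\nu}{(q^{-2l})_\nu}\Bigl(-\frac cd\Bigr)^{|\nu|},\qquad\mathcal S_\kappa=\sum_{\nu\subset\kappa}\binom\kappa\nu_{q,t}\frac{(q^{-k})_\nu}{(q^{-N})_\nu}\,\chi_\nu\,(-q^{-2l})^{|\nu|}.$$

Here $\mathcal R_\kappa$ does not depend on $k$, and $\mathcal S_\kappa$ does not depend on $c,d$. Now let $n=1$ and $\kappa=j=l-m$ with $0\le m\le l$. Write $R_j$ and $p_j$ for the dual $q$-Krawtchouk and little $q$-Jacobi polynomials of [5, (2.6), (2.5)]. The transformations [3, (III.6)–(III.8)] give
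$$\mathcal R_j={}_3\varphi_1\Bigl({q^{-j},q^{-l},-q^{-l}d/c\atop q^{-2l}};q,-\frac{q^jc}d\Bigr)=\Bigl(-\frac{q^lc}d\Bigr)^jR_j\Bigl(q^{-l}-\frac dcq^{-l};\frac cd,2l;q\Bigr),$$
$$\mathcal S_j={}_2\varphi_1\Bigl({q^{-j},q^{-k}\atop q^{-N}};q,q^{j-2l}\Bigr)=q^{-j(N+m+1)}\frac{(q^{m+1};q)_j}{(q^{-N};q)_j}\,p_j(q^k;q^m,q^m;q).$$
So the coefficient of $\hat P_{k+m}$ in (5.3) is
$$(-c)^jq^{j(j-1)/2}\frac{(q;q)_l}{(q;q)_j(q;q)_m}\,R_j\Bigl(q^{-l}-\frac dcq^{-l};\frac cd,2l;q\Bigr)\,p_j(q^k;q^m,q^m;q).\tag{5.4}$$
The coefficient of $\hat P_{k-m}$ follows from this, because multiplication by a polynomial is symmetric for the orthogonality relations [5, (2.4)]. Multiplying by $(-c)^{-l}q^{-l(l-1)/2}/(q;q)_l$ we obtain exactly Koelink's formula [5, (4.13)].

Finally, the separation of $k$ from $c,d$ does not extend to all big $q$-Legendre polynomials in several variables. Write (5.4) as $\rho_{l,m}(c,d)\,\pi_{l,m}(q^k)$, where $\pi_{l,m}$ is the little $q$-Jacobi factor. For $n=2$ and $t=1$ all polynomials are symmetrised products of polynomials in one variable. So the coefficient of $\hat P_{(k+1,k)}(x;0,0,c,d)$ in $\hat P_{(2,1)}(x;1,1,c,d)\,\hat P_{(k,k)}(x;0,0,c,d)$ is
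$$\rho_{2,1}\rho_{1,0}\,\pi_{2,1}\pi_{1,0}+\rho_{2,0}\,\pi_{2,0}.$$
At $c=d$ the function $\rho_{1,0}$ vanishes and $\rho_{2,0}$ does not. The consecutive little $q$-Legendre polynomials $\pi_{1,0}$ and $\pi_{2,0}$ have no common zero. Hence this coefficient is not a function of $c,d$ times a function of $k$, and by continuity the same holds for generic $t$.
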